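\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{{\cal E}}
\newcommand{\erf}{\mathop{\rm erf}}
\begin{document}
\title{Phase-diagram for Polymer Blends with Annealed Cross-links without the Single-Mode Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a blend of two incompatible polymers, $A$ and $B$, joined by irregular cross-links that can open and close. The Landau free energy used by Vargas and Barbosa is minimized over all composition profiles, in any dimension. Besides temperature and composition, it depends on one parameter $\gamma$, which is small for strong gels. We prove that a symmetric blend has a microphase if and only if $\gamma<1$, and that for $\gamma\ge72$ there is no microphase at any composition. In strong symmetric gels, complete segregation sets in at the reduced temperature $t_s\sim-(3\sqrt\pi/2)^{1/2}\gamma^{-3/4}$. The limiting free energy is found in closed form and describes a continuous unbinding of the domains. For non-symmetric blends the homogeneous phase always ends at a phase transition. Moreover, for any asymmetry and in two or more dimensions, the microphase that borders complete segregation in a sufficiently strong gel is not lamellar.
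\end{abstract}

\section{\bf Introduction}

Cross-linking is a standard way of keeping two incompatible polymers from separating. When a mixture of $A$ and $B$ chains is linked at high temperature and then cooled, the network lets the two species part only over short distances, and a microphase appears. De Gennes described the resistance of the network by an energy quadratic in an elastic polarization \cite{De79}, and the resulting structure has been studied by scattering \cite{Br88}. Later theories included inhomogeneous cross-links \cite{St94,Sc94} and the fluctuations frozen in during preparation \cite{Re95,Wa04}. Related theories for elastomers are discussed in Ref.~\cite{Ma26}.

If the links are {\it not permanent}, the elastic energy saturates, because a link that is stretched too far opens. Complete segregation then competes with the microphase. Building on the work of Schulz and Frisch \cite{Sc94}, Vargas and Barbosa studied this competition with a single Fourier mode \cite{Va97,Vb97}. They found a critical line that terminates at an end point, first-order boundaries to the segregated phase, and no transition between the homogeneous phase and the microphase in non-symmetric systems. One mode, however, cannot describe strongly segregated domains, nor can it exclude other patterns. We know of no treatment of this model that overcomes these limitations.

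For {\it permanent} links, de Gennes' functional has the form of the Ohta--Kawasaki energy of diblock copolymers \cite{Oh86}, for which exact results have recently become available. For sharp interfaces, and in boxes that fit the optimal period, Reggiani proved that lamellae are the ground states at symmetric composition \cite{Ra26,Rb26}. In dimensions $2\le d\le7$ he proved the same for small asymmetry \cite{Rb26}. These theorems do not cover diffuse interfaces or a saturating elastic energy.

Here we treat a model with both features and make no assumption on the shape of the domains. Our lower bounds test the composition against a radial function of its own polarization and use a null Lagrangian to control the remainder. This is the idea of the calibration in Ref.~\cite{Rb26}. We give it a form that holds for diffuse profiles and is sharp both at the end point and for strong gels. We then construct undulated patterns showing that, in contrast with the case of permanent links, lamellae lose near the segregation boundary at every non-zero asymmetry. The next section states the phase-diagram and proves it.

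\section{\bf Phase-Diagram}

The annealed average over a Poisson distribution of cross-links of density $g^{-1}$ leads to \cite{Va97}
\begin{equation}\label{H}
\beta H_{eff}=\int d^dr\Big\{\frac{a^2}{48}(\nabla\phi)^2+\frac\tau2\phi^2+u\phi^4-h\phi+g^{-1}\big[1-e^{-cgP^2/2}\big]\Big\}.
\end{equation}
Here $\phi$ is the composition difference, $a$ the monomer size, $\tau$ the temperature variable and $c$ the mean rigidity. The exponential is the local fraction of links that remain closed. Its exponent is negative, as in the free energies of Ref.~\cite{Va97}.

Profiles are periodic, with an arbitrary cell, and have finite energy. Brackets denote the average over the cell. The asymmetry is taken to be uniform and is measured by the conserved mean $m=\av\phi$, so that the term in $h$ is a constant. As in Refs.~\cite{De79,Va97}, the polarization is longitudinal: $P$ is the gradient of a periodic function and $\nabla\cdot P=\phi-m$.

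Let $\tau_0=(a^2c/24)^{1/2}$. Measure lengths in units of $(a^2/24c)^{1/4}$, the field $\phi$ in units of $(\tau_0/4u)^{1/2}$ and energy densities in units of $\tau_0^2/4u$. The free energy density becomes
\begin{equation}\label{F}
F[\phi]=\av{\frac12|\nabla\phi|^2+\frac t2\phi^2+\frac14\phi^4+\frac{1-e^{-\gamma P^2/2}}\gamma},
\qquad t=\frac\tau{\tau_0},\quad\gamma=\frac{a^2cg}{96u}.
\end{equation}
The mean-field free energy $f$ is the infimum of $F$ over all cells and all profiles of mean $m$. There are three possibilities:

$(a)$ \underline{phase $I$}, the {\it homogeneous phase}, where $f=f_I\equiv tm^2/2+m^4/4$;

$(b)$ \underline{phase $II$}, {\it complete segregation}, where $t<-m^2$ and $f=f_{II}\equiv-t^2/4+1/\gamma$;

$(c)$ \underline{phase $III$}, a {\it microphase}, where $f<\min(f_I,f_{II})$.

\noindent We check below that this list is exhaustive and that the domains of phase $III$ have finite size. For $t<-m^2$ we also use $\mu=m/\sqrt{-t}$, so that $(1\pm\mu)/2$ are the volume fractions of the two regions in phase $II$. At fixed $\mu$, phase $II$ occupies a half-line $t\le t_s(\gamma,\mu)$. A profile is {\it lamellar} if it depends on one Cartesian coordinate, and $t_{lam}$ is the value that $t_s$ would have if only such profiles were allowed. Finally, let
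\begin{equation}\label{t0}
t_0=-\Big(\frac{3\sqrt\pi}2\Big)^{1/2}\gamma^{-3/4}.
\end{equation}
We will prove the following statements. They hold in every dimension unless otherwise indicated.

\medskip
$(1)$ {\it Symmetric blends.} Let $m=0$. For $\gamma\ge1$ there is no microphase, and a first-order transition from $I$ to $II$ occurs at $t=-2/\sqrt\gamma$. For $\gamma<1$ the system is in phase $I$ for $t\ge-2$ and in phase $III$ for $t_s<t<-2$. The transition at $t=-2$ is continuous, and
\begin{equation}\label{R1}
\max\Big(\frac4\gamma,\;t_0^2\Big)\le t_s^2\le\frac4{\gamma^{3/2}}\,\frac{4-3\sqrt\gamma}{5-4\sqrt\gamma}.
\end{equation}

$(2)$ {\it Weak gels.} For $\gamma\ge72$ and every $m$ there is no microphase, and a first-order transition from $I$ to $II$ occurs at $t=-m^2-2/\sqrt\gamma$.

$(3)$ {\it Strong symmetric gels.} Let $m=0$ and $\gamma\to0$. Then $t_s/t_0\to1$. At $t=\sqrt\theta\,t_0$ with $0<\theta<1$ fixed,
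\begin{equation}\label{R3}
\gamma(f-f_{II})\to-e^{-\zeta^2},\qquad\mbox{where}\quad\erf\zeta-\frac2{\sqrt\pi}\zeta e^{-\zeta^2}=\theta .
\end{equation}
For $\theta\ge1$ the limit is zero.

$(4)$ {\it Non-symmetric blends.} For every $m$ and $\gamma$, phase $I$ ends at a temperature where $f$ is not analytic. If $\gamma(1+m^2)^2<1$, it is followed by a microphase. For $d\ge2$, fixed $0<|\mu|<1$ and $\gamma\to0$,
\begin{equation}\label{R4}
\lim\frac{t_{lam}^2}{t_0^2}=\frac1{1-\mu^2}<\liminf\frac{t_s^2}{t_0^2}\le\limsup\frac{t_s^2}{t_0^2}\le\frac1{(1-|\mu|)^2}.
\end{equation}
Thus, for small $\gamma$, there is an interval $t_s<t\le t_{lam}$ in which the system is in a microphase although no lamellar profile has $F<f_{II}$.

\bigskip
\noindent\underline{Reduction to a ratio.} The local potential in Eq.~(\ref{F}) exceeds its tangent at $m$ by $\frac14(\phi-m)^2[(\phi+m)^2+2(t+m^2)]$. Hence $f=f_I$ for $t\ge-m^2$. For $t<-m^2$ write $\phi(r)=\sqrt{-t}\,\psi(r\sqrt{-t/2})$ and $P=\sqrt2\,Q$. In the new coordinates $Q$ is a gradient and
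\[
\nabla\cdot Q=\rho\equiv\psi-\mu .
\]
With $p=|Q|$, $U(\psi)=(1-\psi^2)^2$ and $w=e^{-\gamma p^2}$ one has
\begin{equation}\label{FE}
F-f_{II}=\frac{t^2}4\E-\frac1\gamma\av w,\qquad\E=\av{|\nabla\psi|^2+U}.
\end{equation}

Consider flat layers with $\psi=\pm1$ and period $D\to\infty$, joined by truncated $\tanh$ walls. Each wall has energy tending to $2\int_{-1}^1(1-\psi^2)d\psi=8/3$, so $D\E\to16/3$. Away from the walls $Q$ is a sawtooth with slopes $\pm1-\mu$, so $D\av w\to2\sqrt{\pi/\gamma}/(1-\mu^2)$. In particular $F\to f_{II}$. Therefore $f\le\min(f_I,f_{II})$, and the list of phases is exhaustive. By Eq.~(\ref{FE}), $f=f_{II}$ exactly when $t\le t_s$, where
\begin{equation}\label{Lam}
t_s^2=\frac4{\gamma\Lambda},\qquad\Lambda(\gamma,\mu)=\inf_{\av\psi=\mu}\frac\E{\av w}.
\end{equation}
The uniform profile and the layers just described give
\begin{equation}\label{up}
\Lambda\le U(\mu),\qquad\Lambda\le(1-\mu^2)\Lambda_0,\qquad\Lambda_0\equiv\frac83\sqrt{\frac\gamma\pi}=\frac4{\gamma t_0^2}.
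\end{equation}

If $\Lambda=U(\mu)$, then $F-f_{II}\ge\av w(f_I-f_{II})$ for every profile. Since $0<\av w\le1$,
\begin{equation}\label{none}
\Lambda=U(\mu)\quad\Longrightarrow\quad f=\min(f_I,f_{II}).
\end{equation}
The branches $f_I$ and $f_{II}$ cross at $t=-m^2-2/\sqrt\gamma$, where their slopes at fixed $m$ differ by $1/\sqrt\gamma$.

\bigskip
\noindent\underline{A lower bound valid for all patterns.} For $s>0$ let $Y=Q\min(1,s/p)$ be the field $Q$ truncated at length $s$. The matrix $K=\nabla Q$ is symmetric. Almost everywhere $\nabla Y=MK$, where $M=1$ for $p\le s$ and $M=(s/p)(1-Q\otimes Q/p^2)$ for $p>s$. In both cases $M$ is symmetric and $0\le M\le1$.

Two periodic vector fields satisfy $\av{(\nabla\cdot X)(\nabla\cdot X')}=\av{{\rm tr}(\nabla X\,\nabla X')}$, as is seen from their Fourier series. Applying this to $Y$ and $Q-Y$, and writing $\eta=\nabla\cdot Y$, we get
\begin{equation}\label{null}
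\av{\eta(\rho-\eta)}=\av{{\rm tr}[MK(1-M)K]}=\av{\big|M^{1/2}K(1-M)^{1/2}\big|^2}\ge0 .
\end{equation}
Let $\Theta$ be a Lipschitz function of $\psi$. Integration by parts and Eq.~(\ref{null}) give
\[
\av{\min(p,s)\,|\nabla(\rho+\Theta)|}\ge\av{\eta(\rho+\Theta)}\ge\av{\eta(\eta+\Theta)} .
\]
Where $p\le s$ we have $\eta=\rho$. Elsewhere we use $\eta(\eta+\Theta)\ge-\Theta^2/4$.

Now let $w(p)$ be {\it any} non-increasing Lipschitz weight with $w(0)=1$, $w\ge0$ and $\ell\equiv\int_0^\infty w<\infty$. Put $G(p)=\int_0^pw$. Multiplying by $-w'(s)$ and integrating over $s$, we find
\begin{equation}\label{basic}
\av{G\,|\nabla(\rho+\Theta)|}\ge\av{w\rho(\rho+\Theta)-\tfrac14(1-w)\Theta^2}.
\end{equation}

For $\Theta=0$ and the Gaussian weight this gives $\av{w\rho^2}\le\ell\av{|\nabla\psi|}$. Since $U(\psi)\ge w\,[U(\mu)-2|\rho|\,]$, Eq.~(\ref{FE}) implies
\[
F\ge\min(f_I,f_{II})-\tfrac12t^2\big(\ell\av{|\nabla\psi|}\big)^{1/2}.
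\]
In phase $III$, therefore, $\av{|\nabla\psi|}$ stays bounded away from zero as $F\to f$, however large the cell. This is the sense in which the domains have finite size.

From now on we choose
\begin{equation}\label{Theta}
\Theta=\tfrac12\psi(1-\psi^2)\quad(|\psi|\le1),\qquad\Theta={\rm sgn}\,\psi-\psi\quad(|\psi|\ge1).
\end{equation}
Then $|\Theta|\le\frac12\sqrt U$ and $|\nabla(\rho+\Theta)|\le\frac32\sqrt U|\nabla\psi|$. For any $\lambda>0$ we have $2\lambda G\sqrt U|\nabla\psi|\le|\nabla\psi|^2+\lambda^2G^2U$, and Eq.~(\ref{basic}) yields
\begin{equation}\label{main}
\E\ge\av{(1-\lambda^2G^2)U+\frac{4\lambda}3w\rho(\rho+\Theta)-\frac\lambda3y\Theta^2},\qquad y\equiv1-w .
\end{equation}

For the Gaussian weight we will also need
\begin{equation}\label{Polya}
\gamma G^2\le\frac\pi4\big(1-w^{4/\pi}\big)\le y-\frac{y^2}8 .
\end{equation}
The first inequality is P\'olya's \cite{Po49}: the integral of a radial Gaussian over the square $[0,p]^2$ is at most its integral over the quarter disc of equal area. The second follows from $(1-y)^\nu\ge1-\nu y+\frac12\nu(\nu-1)y^2$, valid for $1<\nu<2$, with $\nu=4/\pi>5/4$.

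\bigskip
\noindent\underline{Symmetric blends.} Let $\mu=0$, $\gamma\le1$ and $\lambda=\sqrt\gamma$. Eqs.~(\ref{main}) and (\ref{Polya}) give
\begin{equation}\label{sym}
\E\ge\av{\lambda w+(1-\lambda)wU+\lambda R},
\end{equation}
where
\[
R=\Big(w+\frac{y^2}8\Big)U+\frac43w\psi(\psi+\Theta)-\frac13y\Theta^2-w .
\]
For $|\psi|\le1$, substitution of Eq.~(\ref{Theta}) gives
\begin{equation}\label{Rin}
R=\frac{w\psi^4}3+U\Big(\frac{y^2}8-\frac{y\psi^2}{12}\Big)\ge\frac{w\psi^4}4 .
\end{equation}
Indeed, the bracket is non-negative if $y\ge2/3$. Otherwise $w>1/3$, and the bracket is at least $-\psi^4/72\ge-w\psi^4/24$, while $U\le1$. For $|\psi|\ge1$ we have $\psi(\psi+\Theta)=|\psi|$, so
\begin{equation}\label{Rout}
R\ge\frac w3+U\Big(1-y+\frac{y^2}8-\frac y{12}\Big)\ge\frac w3+\frac U{24}.
\end{equation}
The minimum over $\psi$ of $(1-\lambda)U+\frac\lambda4\min(\psi^4,1)$ is $\lambda(1-\lambda)/(4-3\lambda)$. Hence
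\begin{equation}\label{low}
\Lambda(\gamma,0)\ge\frac{\lambda(5-4\lambda)}{4-3\lambda}=1-\frac{4(1-\lambda)^2}{4-3\lambda}.
\end{equation}
Together with Eq.~(\ref{up}), this proves Eq.~(\ref{R1}). It also gives $\Lambda(1,0)=1$. As $\Lambda$ is non-decreasing in $\gamma$ and at most $1$, it equals $1$ for all $\gamma\ge1$, and Eq.~(\ref{none}) settles that range.

Now let $\gamma<1$ and $t=-2$. In this paragraph $w$, $y$ and $R$ are those of $\gamma=1$, so that $\E\ge\av{w+R}$. The elastic term of Eq.~(\ref{F}) is $[1-(1-y)^\gamma]/\gamma\ge y+\frac12(1-\gamma)y^2$. Consequently
\[
F\ge\av{R+\frac{1-\gamma}2y^2}\ge\frac{1-\gamma}{48}\av{\psi^4}.
\]
The last step uses Eqs.~(\ref{Rin}) and (\ref{Rout}), $\max(w,y)\ge1/2$ and $\psi^4\le2(1+U)$. Since $F[\phi]$ is linear in $t$, at any temperature
\begin{equation}\label{cont}
F[\phi]\ge\frac{t+2}2\av{\phi^2}+\frac{1-\gamma}{192}\av{\phi^2}^2 .
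\end{equation}
Thus $f=f_I=0$ for $t\ge-2$. For $t<-2$ the wave $\phi=\epsilon\cos x$ has $F=(t+2)\epsilon^2/4+O(\epsilon^4)$, so $f<f_I$. By Eq.~(\ref{cont}), every profile with $F\le0$ has $\av{\phi^2}\le96|t+2|/(1-\gamma)$, so the transition is continuous. This proves statement $(1)$.

\bigskip
\noindent\underline{Weak gels.} Let $\gamma\ge72$ and take $\lambda=6$ in Eq.~(\ref{main}). Since $36G^2\le y/2$ and $2\Theta^2\le U/2$,
\[
\E\ge\av{w\,[\,U(\psi)+8\rho(\rho+\Theta)\,]}.
\]
The square bracket is at least $U(\mu)$. For $|\psi|\le1$ we have $8\Theta=-U'(\psi)$, and $U''\le8$ on $[-1,1]$, so Taylor's formula gives $U(\mu)\le U(\psi)+8\rho\Theta+4\rho^2$. For $\pm\psi\ge1$ we have $8\rho(\rho+\Theta)\ge8(1\mp\mu)^2\ge U(\mu)$. Hence $\Lambda=U(\mu)$ for every $\mu$, and Eq.~(\ref{none}) proves statement $(2)$.

\bigskip
\noindent\underline{Strong gels.} We start from the pointwise bound
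\begin{equation}\label{point}
\rho(\rho+\Theta)\ge\max\{(1-|\mu|)^2,\;1-\mu^2-2\mu\rho\}-2\sqrt U .
\end{equation}
For $|\psi|\le1$ the second entry is the larger one and equals $\rho^2+\sqrt U$, while $|\rho\Theta|\le\sqrt U$. For $\psi\ge1$ the left side is $(\psi-\mu)(1-\mu)$. This is at least $(1-\mu)^2$, and it exceeds the second entry by $(1+\mu)(\psi-1)$. The case $\psi\le-1$ is symmetric.

For a lamellar profile $w\rho=w(|Q|)Q'$ is the derivative of a periodic function, so $\av{w\rho}=0$. Set $b=1-\mu^2$ for lamellar profiles and $b=(1-|\mu|)^2$ for general ones. Take $\lambda=1/\ell$ in Eq.~(\ref{main}) and use Eq.~(\ref{point}), $\av{\Theta^2}\le\E/4$ and $\langle w\sqrt U\rangle\le(\E\av w)^{1/2}$. The result is
\[
\Big(\frac{3\ell}4+\frac1{16}\Big)\E+2\big(\E\av w\big)^{1/2}\ge b\av w .
\]
This shows that $\Lambda>0$. It also shows that, uniformly in the profile and in the cell,
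\begin{equation}\label{strong}
\E\ge\frac{4b}{3\ell}\big[1-O(\ell^{-1/2})\big]\av w\qquad(\ell\to\infty).
\end{equation}
For the Gaussian weight $4/(3\ell)=\Lambda_0$. The trial profiles in Eq.~(\ref{up}) were lamellar, so we obtain $t_s/t_0\to1$ at $\mu=0$, as well as the first and last relations in Eq.~(\ref{R4}).

For upper bounds we use fixed periodic patterns $\psi_0=\pm1$ of mean $\mu$ with smooth interfaces. Let $S$ be the interface area per unit volume and $Q_0$ the field of the pattern. Dilate the pattern by $\gamma^{-1/2}$ and smooth the interfaces, keeping the mean fixed. The standard construction of Ref.~\cite{Mo87} does this with an energy per unit area tending to $8/3$, and the smoothed profile converges to $\psi_0$ in $L^2$ in the undilated coordinates. The field then converges in $L^2$ as well, so
\begin{equation}\label{sharp}
\E/\Lambda_0\to\sqrt\pi\,S,\qquad\av w\to\big\langle e^{-Q_0^2}\big\rangle\qquad(\gamma\to0).
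\end{equation}

We can now prove Eq.~(\ref{R3}). Its second relation defines $\zeta>0$ uniquely, because the left side increases from $0$ to $1$. At $t=\sqrt\theta\,t_0$, Eq.~(\ref{FE}) reads
\begin{equation}\label{scaled}
\gamma(F-f_{II})=\theta\,\E/\Lambda_0-\big\langle e^{-\gamma p^2}\big\rangle .
\end{equation}
Apply Eq.~(\ref{strong}) to the weight $(e^{-\gamma p^2}-e^{-\zeta^2})_+/(1-e^{-\zeta^2})$, for which $\ell=\frac12\theta\sqrt{\pi/\gamma}\,/(1-e^{-\zeta^2})$. It gives
\[
\theta\,\E/\Lambda_0\ge[1-o(1)]\big\langle(e^{-\gamma p^2}-e^{-\zeta^2})_+\big\rangle ,
\]
so Eq.~(\ref{scaled}) is at least $-e^{-\zeta^2}-o(1)$. Conversely, flat layers of width $2\zeta$ have $S=1/(2\zeta)$ and $\langle e^{-Q_0^2}\rangle=\sqrt\pi\erf\zeta/(2\zeta)$. By Eq.~(\ref{sharp}) they attain the value $-e^{-\zeta^2}$ in the limit. The case $\theta\ge1$ follows because $f-f_{II}$ is non-positive and non-decreasing in $\theta$. This proves statement $(3)$.

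\bigskip
\noindent\underline{Non-symmetric blends.} At fixed $\phi$, the derivative of $F-f_I$ with respect to $t$ is $\frac12\av{(\phi-m)^2}\ge0$. Hence phase $I$ occupies a half-line $t\ge t_h$, with $t_h\le-m^2$, and $f<f_I$ for all $t<t_h$. The wave $\phi=m+\epsilon\cos x$ has $F-f_I=(t+2+3m^2)\epsilon^2/4+O(\epsilon^4)$, so $t_h\ge-2-3m^2$. Since $f_I$ is linear in $t$, the function $f$ cannot be analytic at $t_h$. If $\gamma(1+m^2)^2<1$, then $t_h>-m^2-2/\sqrt\gamma$. Just below $t_h$ we then have $f<f_I<f_{II}$, which is a microphase.

It remains to prove the strict inequality in Eq.~(\ref{R4}). We may assume $\mu>0$. By Eq.~(\ref{sharp}), it is enough to find one two-dimensional pattern with
\begin{equation}\label{goal}
\frac{1-\mu^2}{\sqrt\pi}\big\langle e^{-Q_0^2}\big\rangle>S .
\end{equation}
In thick layers the closed links sit near the surfaces where the field is small. The majority layers hold more of them per unit area, because the field varies more slowly there. We will make these surfaces undulate more in the majority layers than in the minority ones.

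Let $L$ be a large integer, $N=L^3$ and $q=e^{-L}$. The pattern has period $L_z=8LN$ in the vertical coordinate $z$. It has period $2\pi$ in $x$, which denotes $q$ times the horizontal coordinate, so that $\nabla=(q\partial_x,\partial_z)$. Primes denote $d/dx$ and a bar denotes the average over $x$. Constants may depend on $\mu$, and $\tilde O(q^n)$ means a quantity bounded by $q^n$ times a fixed power of $L$.

Put $\alpha_k=\min(k,2N-k)/N$ for $0\le k\le2N$. Let $\sigma_k=1$ for $k\le N$ and $\sigma_k=-1$ for $k>N$. Define the curves
\begin{equation}\label{curves}
z_{2k}=4Lk+\alpha_k\cos x,\qquad z_{2k-1}=\frac{z_{2k-2}+z_{2k}}2+\frac{\sigma_kL^2}{D_k},
\end{equation}
where $D_k=z_{2k}-z_{2k-2}=4L+\sigma_kN^{-1}\cos x$. Consecutive curves are more than $L$ apart vertically. Between two consecutive curves $z_e$ and $z_o$, of even and odd index, place an interface at
\begin{equation}\label{interface}
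Z=\tfrac12(1-\mu)z_e+\tfrac12(1+\mu)z_o .
\end{equation}
In the layer containing $z_j$ take $\psi_0=(-1)^j$, so that $\rho=\rho_j\equiv(-1)^j-\mu$. By Eq.~(\ref{interface}), $\int\rho\,dz$ vanishes between consecutive curves. The pattern therefore has mean $\mu$.

In layer $j$ define the approximate potential
\begin{equation}\label{V}
V=v_j(x)+\frac{\rho_j}2(z-z_j)^2,\qquad v_j-v_{j-1}=(-1)^{j-1}\frac{1-\mu^2}4(z_j-z_{j-1})^2 .
\end{equation}
Then $V$ and its first derivatives are continuous across the interfaces, and $V_{zz}=\rho$. By Eq.~(\ref{curves}), $v_{2k}-v_{2k-2}=\frac12(1-\mu^2)\sigma_kL^2$. These increments do not depend on $x$ and sum to zero, so $V$ is periodic. We fix $v_0(x)$ by requiring $\int_0^{L_z}V\,dz=0$ for every $x$.

We claim that
\begin{equation}\label{vj}
v_j'=O(L/N)\quad\mbox{for all }j .
\end{equation}
Since $v_{2k}'=v_0'$ and $v_{2k-1}'=v_0'+O(L/N)$, only $v_0'$ has to be estimated. The integral of $V$ from $z_{2k-2}$ to $z_{2k}$ is $\frac12D_k(v_{2k-2}+v_{2k})$ plus a homogeneous cubic polynomial in the two spacings $z_{2k-1}-z_{2k-2}$ and $z_{2k}-z_{2k-1}$. The $x$-derivative of this polynomial is $O(L^2/N)$. The indices $k$ and $2N+1-k$ have the same value of $v_{2k-2}+v_{2k}$, and $D_k+D_{2N+1-k}=8L$. The first terms therefore sum to $L_zv_0$ plus a constant. Thus $L_zv_0'=O(L^2)$, which proves Eq.~(\ref{vj}). The same formulas show that the first and second derivatives of $V$ are bounded by a power of $L$.

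The true field is $Q_0=\nabla(V+\xi)$, where $\nabla^2\xi=-q^2V_{xx}$. The right side has zero mean in $z$ for each $x$, and $\xi$ can be chosen with the same property. Multiplying by $\xi$ and using Poincar\'e's inequality in $z$, we find
\[
\av{|\nabla\xi|^2}^{1/2}\le L_zq^2\av{V_{xx}^2}^{1/2}=\tilde O(q^2).
\]
Put $\omega=e^{-V_z^2}$. By convexity of the exponential, $e^{-Q_0^2}\ge\omega(1-Q_0^2+V_z^2)$, and so
\begin{equation}\label{exp1}
\big\langle e^{-Q_0^2}\big\rangle\ge\av{\omega\,(1-q^2V_x^2-2V_z\xi_z)}-\tilde O(q^3).
\end{equation}
On the interfaces $\omega\le\omega_*\equiv\exp[-(1-\mu^2)^2L^2/4]$, which is less than $q^3$ for large $L$. The function $\Omega=(\omega-\omega_*)_+/\rho$ is therefore Lipschitz, and $\Omega_z=-2V_z\omega+\tilde O(q^3)$. Testing the equation for $\xi$ against $\Omega$ gives
\[
\av{\Omega_z\xi_z}=q^2\av{\Omega V_{xx}}-q^2\av{\Omega_x\xi_x}=q^2\av{\omega V_{xx}/\rho}+\tilde O(q^3).
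\]
We may thus replace $-2V_z\xi_z$ by $q^2V_{xx}/\rho$ in Eq.~(\ref{exp1}).

In layer $j$ use $s=\rho_j(z-z_j)$ as the integration variable. Then
\[
\omega=e^{-s^2},\qquad V_x=v_j'-sz_j',\qquad V_{xx}=v_j''-sz_j''+\rho_jz_j'^2 .
\]
Extending the Gaussian integrals to the whole line costs $\tilde O(q^3)$. The terms odd in $s$ vanish, and $\overline{v_j''}=0$. Since $(1-\mu^2)/|\rho_j|=1+(-1)^j\mu$, we obtain
\begin{equation}\label{gain}
L_z\frac{1-\mu^2}{\sqrt\pi}\big\langle e^{-Q_0^2}\big\rangle\ge4N+q^2\sum_{j=1}^{4N}[1+(-1)^j\mu]\Big(\tfrac12\overline{z_j'^2}-\overline{v_j'^2}\Big)-\tilde O(q^3).
\end{equation}
For the interfaces, $(1+q^2Z'^2)^{1/2}\le1+\frac12q^2Z'^2$, and by convexity $Z'^2\le\frac12(1-\mu)z_e'^2+\frac12(1+\mu)z_o'^2$. Each curve enters two interfaces, so
\begin{equation}\label{cost}
L_zS\le4N+\frac{q^2}2\sum_{j=1}^{4N}[1-(-1)^j\mu]\,\overline{z_j'^2}.
\end{equation}
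Subtracting Eq.~(\ref{cost}) from Eq.~(\ref{gain}),
\begin{equation}\label{diff}
\frac{L_z}{q^2}\Big[\frac{1-\mu^2}{\sqrt\pi}\big\langle e^{-Q_0^2}\big\rangle-S\Big]\ge\mu\sum_j(-1)^j\overline{z_j'^2}-2\sum_j\overline{v_j'^2}-\tilde O(q).
\end{equation}

By Eq.~(\ref{vj}), the second sum is $O(L^2/N)=O(1/L)$. For the first, put $\hat\alpha_k=(\alpha_{k-1}+\alpha_k)/2$. Eq.~(\ref{curves}) gives
\[
z_{2k}'=-\alpha_k\sin x,\qquad z_{2k-1}'=-\Big(\hat\alpha_k-\frac{L^2}{ND_k^2}\Big)\sin x .
\]
Summing over $1\le k\le2N$, we have $\sum\alpha_k^2\ge\sum\hat\alpha_k^2$ and $\sum\hat\alpha_k=N$. Also $L^2/D_k^2\to1/16$ uniformly. Hence
\[
\sum_j(-1)^jz_j'^2\ge\Big[\frac18-o(1)\Big]\sin^2x .
\]
The right side of Eq.~(\ref{diff}) is therefore at least $\mu/16-o(1)$ as $L\to\infty$. Fixing a sufficiently large $L$, independent of $\gamma$, gives Eq.~(\ref{goal}) and completes the proof of statement $(4)$.

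\section{\bf Discussions and Conclusions}

We have studied the mean-field phase-diagram of a blend with annealed cross-links by comparing all composition profiles. In the original variables, a symmetric blend has a microphase exactly when $a^2cg<96u$. The critical line terminates at the end point $\gamma=1$, $t=-2$, and no other pattern pre-empts it. For every $\gamma<1$, the two bounds on $|t_s|$ given by Eq.~(\ref{R1}) differ by less than $14\%$.

The shape of the boundary near the end point also follows. The profile $\psi=\epsilon\cos x$ has $\E-\av w=-\frac12(1-\gamma)\epsilon^2+\frac3{16}(2-\gamma^2)\epsilon^4+O(\epsilon^6)$. Taking $\epsilon^2=4(1-\gamma)/3$ and comparing with Eq.~(\ref{low}), we see that, to leading order as $\gamma\to1^-$, the quantity $1-\Lambda$ lies between $(1-\gamma)^2/3$ and $(1-\gamma)^2$. For $\gamma\ge1$ it vanishes. The boundary of phase $II$ thus has a tangent at the end point but is singular at second order. This is the classical form of the Fisher--Barbosa singularity \cite{Fi91}, previously checked in this model with one mode \cite{Vb97}.

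For strong gels the single mode fails. In our units, and with the same quartic coefficient in all phases, the free energy of Refs.~\cite{Va97,Vb97} for a mode of amplitude $\phi_q$ is
\[
\frac t2\phi_q^2+\frac14\Big(1+\frac\gamma\kappa\Big)\phi_q^4+\frac{1-e^{-\kappa}}\gamma,\qquad\kappa=\frac{\gamma\phi_q^2}{2q^2}.
\]
Comparing it with $f_{II}$ and optimizing over $\phi_q$ and $\kappa$ gives $t_s^2=4e^{\gamma-1}/\gamma^2$ for $\gamma<1$. This locates the end point correctly, but it predicts $|t_s|\propto\gamma^{-1}$, whereas the true law is $\gamma^{-3/4}$.

The first-order jump also disappears in the strong gel limit. The function in Eq.~(\ref{R3}) has $\theta$-derivative $\sqrt\pi/(2\zeta)$, which tends to zero as $\theta\to1$. Since Eq.~(\ref{scaled}) is linear in $\theta$, this derivative is the limit of $\E/\Lambda_0$ for any profiles with $\gamma(F-f)\to0$. Their fraction of closed links therefore tends to
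\[
\frac{\sqrt\pi\,\erf\zeta}{2\zeta}\sim\frac{\sqrt\pi}2\Big[\ln\frac1{1-\theta}\Big]^{-1/2}\qquad(\theta\to1^-).
\]
The domains unbind continuously, with a reduced width $2\zeta$ that diverges as the square root of a logarithm.

For non-symmetric blends, the absence of a transition in Ref.~\cite{Va97} comes from a component of $h$ at the wavevector of the microphase. A uniform difference in composition or in chemical potential has no such component, and the transition then survives. Asymmetry does, however, change the morphology. With permanent links and sharp interfaces, lamellae are optimal for a whole interval of compositions \cite{Rb26}. With annealed links, they give the limiting segregation threshold only at $\mu=0$.

At large asymmetry this effect is large. Place balls of the minority phase, of volume fraction $\varphi=(1-|\mu|)/2\ll1$, on a cubic lattice of spacing $D$. The gradient of the periodic Green function is integrable, so $\av{|Q_0|}\le C\varphi D$, with $C$ depending only on $d$. For $D=1/(2C\varphi)$ we have $|Q_0|\le1$ on at least half of the cell, while $S$ is of order $\varphi^{2-1/d}$. By Eq.~(\ref{sharp}), $\liminf t_s^2/t_0^2$ is at least of order $\varphi^{-2+1/d}$. Lamellae give only order $\varphi^{-1}$, and the upper bound in Eq.~(\ref{R4}) is of order $\varphi^{-2}$.

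Some questions remain open. For $\mu\ne0$ we have not identified the optimal pattern, the exact amplitude of $t_s$, or the smallest $\gamma$ that excludes a microphase. We do not claim that the value $72$ is optimal. The continuity of the unbinding is proved only in the limit $\gamma\to0$, and is compatible with a weak first-order transition at fixed $\gamma$. Finally, all our results concern the mean-field functional and do not include thermal fluctuations.

\end{document}
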